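\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Otop}{\Omega^{\mathrm{top}}}
\newcommand{\Ctop}{\mathcal C^{\mathrm{top}}}
\newcommand{\W}{\mathcal W}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Casson--Gordon homomorphisms for $\widetilde H$-cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct homomorphisms from the topological version of Kawauchi's $\Ht$-cobordism group to $\Z$ and $\Z/2$, using Casson--Gordon invariants at large primes. They show that the group has a direct summand $\Z^\infty\oplus(\Z/2)^\infty$ that is invisible to algebraic concordance. We also show that zero surgery has a kernel of infinite rank on the topological concordance group.
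\end{abstract}
\maketitle

\section{Introduction}
A homology handle is a closed oriented $3$-manifold $Y$ with the homology of $S^1\times S^2$, together with a generator of $H^1(Y)$. Kawauchi~\cite{Kaw} called two homology handles $\Ht$-cobordant if they cobound a $4$-manifold whose infinite cyclic cover has finite dimensional rational homology. The equivalence classes form an abelian group $\Omega$, or $\Otop$ if topological cobordisms are allowed~\cite{Lee2}. This group lies between knot concordance and Levine's algebraic concordance group $\mathcal{AC}$~\cite{Lev}, in the sense that Levine's homomorphism factors as
\[
\Ctop\xrightarrow{\ \omega\ }\Otop\xrightarrow{\ \psi\ }\mathcal{AC}.
\]
Here $\omega(K)$ is the class of the $0$-surgery $M_K$, and $\psi$ records the Seifert form.

In this paper we show that neither map is injective. The main result concerns $\psi$.

\begin{introthm}\label{T:main}
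The kernel of $\psi$ contains a subgroup $\Z^\infty\oplus(\Z/2)^\infty$ that is a direct summand of $\Otop$. It has generators of the following kinds.
\begin{enumerate}
\item The free part has as a basis the $0$-surgeries on the $k(k+1)$-twisted doubles of the unknot, for $k\geq 2$.
\item The torsion part is generated by $0$-surgeries on algebraically slice, negative amphichiral knots.
\end{enumerate}
\end{introthm}

\begin{introthm}\label{T:kernel}
The kernel of $\omega\colon\Ctop\to\Otop$ contains a free abelian group of infinite rank.
\end{introthm}

The retraction in Theorem~\ref{T:main} is built in three steps. For a prime $q$, we collect certain $\rho$ invariants of $Y$ into an element of a Witt group $\W$, and show that a given $\Ht$-cobordism preserves this element for all but finitely many $q$. Next we prove that $\W$ is a direct sum of cyclic groups. The coordinates of our element are bounded independently of $q$, and we take their limits along an ultrafilter.

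\subsection{Motivation and background}
An $\Ht$-cobordism need not be a homology cobordism, even rationally, and its Betti numbers can be arbitrarily large. Its definition asks only for what is needed to apply Milnor duality~\cite{Mil}, which is the reason that the Seifert form of a slice knot is metabolic. So the injectivity of $\psi$ is the question of whether the Seifert form is the only obstruction to finding such a cobordism.

Both injectivity questions have been answered in the smooth category. Lee~\cite{Lee1} used knot Floer homology to find a copy of $\Z^\infty$ in the kernel of zero surgery on the smooth concordance group. Kang, Park and Taniguchi~\cite{KPT} recently used real Seiberg--Witten theory to distinguish $\Omega$ from $\Otop$, and it follows that $\Omega\to\mathcal{AC}$ is not injective. These methods do not apply to $\Otop$, where Lee~\cite{Lee2} showed that every homology handle with trivial Alexander polynomial is zero. I do not know of an earlier answer to either question in the topological category.

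The knots in Theorem~\ref{T:main}(1) are those with which Casson and Gordon~\cite{CG} showed that algebraically slice knots need not be slice. Jiang~\cite{Jiang} used their invariants to find infinitely many independent algebraically slice knots. The invariant of a single character cannot be used for $\Ht$-cobordism: the knots in Theorem~\ref{T:kernel} are detected by Casson--Gordon invariants, yet they vanish in $\Omega$. This is why we let $q$ tend to infinity. The $L^2$ signatures of~\cite{COT} should give another way to find elements in the kernel of $\psi$. In their usual form, though, they depend on a choice of metabolizer, and to split off a summand we need homomorphisms.

Two ideas are borrowed. The vanishing of twisted signatures in Section~\ref{S:primes} comes from Casson and Gordon's comparison of mod $q$ and complex homology. Ruberman~\cite{Rub} used this comparison in a similar way for $4$-manifolds with the cohomology of $T^2\times S^2$. The idea of placing Casson--Gordon invariants in a Witt group is due to Gilmer~\cite{Gil}, as is the prototype of the genus one calculation in Section~\ref{S:genusone}.

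The paper does not decide whether $\omega$ is surjective, and it does not determine the whole kernel of either map.

\subsection{Notation and conventions}\label{S:notation}
Manifolds are compact and oriented, and $4$-manifolds may be topological. Each manifold comes with a class $\gamma\in H^1(\,\cdot\,;\Z)$, compatible with restriction to the boundary. This defines homology with coefficients in modules over $\Lambda=\Z[t,t^{-1}]$. We call a manifold \emph{acyclic} if its homology with coefficients in $\Q(t)$ vanishes. Equivalently, its infinite cyclic cover has finite dimensional rational homology. Homology handles and slice disk exteriors are acyclic~\cite{Mil}. By the Mayer--Vietoris sequence, so is a union of acyclic pieces along an acyclic intersection.

Thus $Y_0$ and $Y_1$ are $\Ht$-cobordant when $Y_0\sqcup -Y_1$ bounds a connected acyclic $4$-manifold. To add them, attach $S^1\times D^2\times I$ to $(Y_0\sqcup Y_1)\times I$ along a framed circle in each $Y_j$ on which $\gamma=1$. The result is an acyclic cobordism from $Y_0\sqcup Y_1$ to a homology handle representing $[Y_0]+[Y_1]$. The inverse of $[Y]$ is $[-Y]$. It follows that if a connected acyclic $4$-manifold is bounded by homology handles $Y_1,\dots,Y_r$, then $\sum[Y_j]=0$.

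For a closed $3$-manifold $Y$ and a representation $\alpha\colon\pi_1(Y)\to \mathrm U(n)$, let $\rho(Y,\alpha)\in\R$ be the invariant of Atiyah--Patodi--Singer~\cite{APS}. It changes sign with the orientation and adds over components. If $\alpha$ extends over a $4$-manifold $W$, then
\begin{equation}\label{E:aps}
\rho(\partial W,\alpha)=n\sign(W)-\sign_\alpha(W).
\end{equation}
This also holds for topological $W$. Indeed, $W$ becomes smoothable after connected sum with a closed simply connected manifold~\cite{FQ}, and this does not change the right side.

For a knot $J$ and $s\in\R/\Z$, we write $\sigma_J(s)$ for the $\rho$ invariant of $M_J$ at the character sending a meridian to $e^{2\pi is}$. Up to an overall sign convention, this is the Levine--Tristram signature; see~\cite{Lit}. It is an even step function with $\sigma_J(0)=0$. The letter $q$ denotes a prime and $\Z_q\subset\Q_q$ denote the $q$-adic integers and numbers. We regard $\Q_q/\Z_q$ as a subgroup of $\Q/\Z$.

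\section{Acyclic manifolds at large primes}\label{S:primes}
A \emph{level} is a pair $(q,\zeta)$, where $\zeta\in\Z_q$ is a root of unity of order $n>1$ dividing $q-1$. By Hensel's lemma, each element of $\F_q-\{0,1\}$ is the reduction of exactly one such $\zeta$. A \emph{sequence of levels} will always mean a sequence $(q_i,\zeta_i)$ whose orders $n_i$ tend to infinity. Then $q_i\to\infty$ as well. We usually omit the index, and `almost all' means `all but finitely many'.

For a $\Z_q$-module $D$, write $D^\pm$ for the local system on which a loop $g$ acts by $\zeta^{\pm\gamma(g)}$.

\begin{lemma}\label{L:good}
If $W$ is acyclic, then for almost all levels in a sequence,
\begin{equation}\label{E:good}
H_*(W;\Q_q^\pm)=0\quad\text{and}\quad H_*(W;\F_q(t))=0.
\end{equation}
\end{lemma}
\begin{proof}
The chain complex of $W$ over $\Lambda$ is equivalent to a finite free complex, which is contractible over $\Q(t)$. Clearing denominators in a contraction shows that multiplication by some nonzero $\delta\in\Lambda$ is null-homotopic. Only finitely many cyclotomic polynomials divide $\delta$, so $\delta(\zeta^{\pm1})\neq0$ for large $n$. Also $\delta$ is nonzero modulo $q$ for large $q$.
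\end{proof}

Put $X_\pm(W)=H^1(W;(\Q_q/\Z_q)^\pm)$. For connected $W$, represent $x\in X_+(W)$ by a crossed homomorphism $c$, so that $c(gh)=c(g)+\zeta^{\gamma(g)}c(h)$. Fix once and for all a transcendental number $z\in S^1$. We define a unitary representation of $\pi_1(W)$ on the space with basis $\{e_j\}_{j\in\Z/n}$ by
\begin{equation}\label{E:rep}
\alpha_x(g)\,e_j=z^{\gamma(g)}\exp\bigl(2\pi i\,\zeta^{-j-\gamma(g)}c(g)\bigr)\,e_{j+\gamma(g)}.
\end{equation}
Changing $c$ by a coboundary conjugates $\alpha_x$ by a diagonal matrix. For $x\in X_-(W)$, use the same formula with $\zeta^{-1}$ in place of $\zeta$.

\begin{lemma}\label{L:twisted}
If $H_*(W;\F_q(t))=0$, then $H_*(W;\alpha_x)=0$ for all $x\in X_\pm(W)$.
\end{lemma}
\begin{proof}
Since $\pi_1(W)$ is finitely generated, $c$ takes values in $q^{-a}\Z/\Z$ for some $a$. So $\alpha_x$ is defined over the ring $R=\Z[e^{2\pi i/q^a}][z,z^{-1}]$. Because $z$ is transcendental, there is a homomorphism $R\to\F_q(t)$ that sends the root of unity to $1$ and $z$ to $t$. It takes $\alpha_x(g)$ to $(tP)^{\gamma(g)}$, where $P$ is a cyclic permutation matrix.

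As $n$ divides $q-1$, the matrix $P$ is diagonalizable over $\F_q$. The specialized chain complex is therefore a sum of complexes $C_*(W;\F_q(t))$ with $t$ replaced by various $ut$, $u\in\F_q^\times$. Each is exact. The ranks of the boundary matrices can only decrease under specialization, so the original complex is exact over the fraction field of $R$, and hence over $\C$.
\end{proof}

\subsection{The $\rho$ invariants of a homology handle}
Let $Y$ be a homology handle, with Alexander module $A(Y)=H_1(Y;\Lambda)$. Since $\zeta-1$ is a unit in $\Z_q$, restriction to the infinite cyclic cover gives
\begin{equation}\label{E:hom}
X_\pm(Y)=\operatorname{Hom}_\Lambda\bigl(A(Y),(\Q_q/\Z_q)^\pm\bigr).
\end{equation}
Suppose that $Y$ satisfies \eqref{E:good}. Then the Bockstein $\beta\colon X_\pm(Y)\to H^2(Y;\Z_q^\pm)$ is an isomorphism of finite groups. By Poincar\'e duality, $b(x,y)=\langle\beta x\cup y,[Y]\rangle$ is a perfect pairing $X_+(Y)\times X_-(Y)\to\Q/\Z$. Set
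\[
f_\pm(x)=\rho(Y,\alpha_x)-\rho(Y,\alpha_0)\qquad\text{for }x\in X_\pm(Y).
\]
We give this kind of structure a name.

\begin{definition}
A \emph{weighted pairing} $S=(X_\pm,b,f_\pm)$ consists of finite abelian groups $X_+$ and $X_-$, a perfect pairing $b\colon X_+\times X_-\to\Q/\Z$, and functions $f_\pm\colon X_\pm\to\R$ with $f_\pm(0)=0$. It is \emph{metabolic} if there are subgroups $V_\pm\subset X_\pm$, each the annihilator of the other, with $f_\pm|_{V_\pm}=0$.
\end{definition}

In a direct sum, the pairings and the functions are added. The negative $-S$ is obtained by changing the signs of $b$ and $f_\pm$. Write $S(Y)$, or $S_i(Y)$ when the level matters, for the weighted pairing just constructed. It is defined for almost all levels, and $S(-Y)=-S(Y)$.

\begin{proposition}\label{P:invariance}
Suppose that the boundary of a connected acyclic $4$-manifold $W$ consists of homology handles $Y_1,\dots,Y_r$. Then for almost all levels, $\bigoplus_jS(Y_j)$ is metabolic, with $V_\pm$ the image of $X_\pm(W)$.
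\end{proposition}
\begin{proof}
Take a level at which $W$ and all the $Y_j$ satisfy \eqref{E:good}. The subgroup $V_-$ is the kernel of
\[
H^1(\partial W;(\Q_q/\Z_q)^-)\to H^2(W,\partial W;(\Q_q/\Z_q)^-).
\]
By Poincar\'e--Lefschetz duality, this map is Pontryagin dual to the restriction $H^2(W;\Z_q^+)\to H^2(\partial W;\Z_q^+)$. The Bockstein of $W$ is an isomorphism, so the image of that restriction is $\beta(V_+)$. Hence $V_+$ and $V_-$ are each other's annihilators.

For $x\in X_\pm(W)$, Lemma~\ref{L:twisted} gives $\sign_{\alpha_x}(W)=0$. By \eqref{E:aps}, $\rho(\partial W,\alpha_x)=n\sign(W)$. This is independent of $x$, so $f_\pm$ vanishes on $V_\pm$.
\end{proof}

\section{Homomorphisms on the $\widetilde H$-cobordism group}
Proposition~\ref{P:invariance} involves an unknown pair of subgroups. To extract numerical invariants from it, we classify weighted pairings modulo metabolic ones.

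\subsection{The Witt group of weighted pairings}
For a subgroup $A\subset X_\pm$, write $A^\perp\subset X_\mp$ for its annihilator. Say that $S$ is \emph{equivalent} to $S'$ if $S\oplus-S'$ is metabolic. We think of the subgroups $V_\pm\subset X_\pm\oplus X'_\pm$ as relations from $X_\pm$ to $X'_\pm$ that preserve the values of the functions.

Equivalence is clearly reflexive and symmetric. For transitivity, compose relations $V_\pm$ from $S$ to $S'$ with relations $V'_\pm$ from $S'$ to $S''$. The two composites preserve the functions and annihilate each other. Conversely, suppose that $(y,y'')$ annihilates $V'_+\circ V_+$. The character
\[
(x,x_1',x_2',x'')\mapsto b(x,y)-b''(x'',y'')
\]
of $V_+\oplus V'_+$ vanishes where $x_1'=x_2'$. So it has the form $b'(x_1'-x_2',y')$ for some $y'\in X'_-$. Then $(y,y')\in V_-$ and $(y',y'')\in V'_-$, as required. The equivalence classes therefore form an abelian group $\W$ under direct sum.

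A \emph{reducing pair} for $S$ consists of subgroups $N_\pm\subset X_\pm$ such that $b(N_+,N_-)=0$ and
\[
f_\pm(x+u)=f_\pm(x)\qquad\text{for all }x\in N_\mp^\perp,\ u\in N_\pm.
\]
The groups $N_\mp^\perp/N_\pm$ then carry a weighted pairing $S/N$. The graphs of the quotient maps show that $S/N$ is equivalent to $S$. Call $S$ \emph{reduced} if its only reducing pair is $(0,0)$. Summands of a reduced pairing are reduced. If $u$ is a period of $f_+$, then $(\langle u\rangle,0)$ is a reducing pair, and similarly for $f_-$. So the functions of a reduced pairing have no nonzero periods.

\begin{lemma}\label{L:reduced}
Every $S$ is equivalent to a reduced pairing whose groups are subquotients of $X_\pm$. Equivalent reduced pairings are isomorphic.
\end{lemma}
\begin{proof}
For the first statement, reduce repeatedly. For the second, let $V_\pm$ be an equivalence from $S$ to $S'$, and put $N_\pm=V_\pm\cap X_\pm$. The projection of $V_\pm$ to $X_\pm$ has annihilator $N_\mp$, so it equals $N_\mp^\perp$. If $(x,x')\in V_\pm$ and $u\in N_\pm$, then $f_\pm(x+u)=f'_\pm(x')=f_\pm(x)$. Thus $N_\pm$ is a reducing pair, and must vanish. The same applies to $S'$. Hence the $V_\pm$ are graphs of isomorphisms, which preserve the pairings and the functions.
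\end{proof}

The main point is that a sum of reduced pairings can be reduced further only by cancelling summands. Here it matters that the functions take values in a torsion-free group.

\begin{lemma}\label{L:cancel}
If $S$ and $S'$ are reduced and $S\oplus S'$ is not, then $S$ has a nonzero summand $T$ such that $-T$ is isomorphic to a summand of $S'$.
\end{lemma}
\begin{proof}
Let $N_\pm$ be a nonzero reducing pair for $S\oplus S'$, and put $A_\pm=N_\pm\cap X_\pm$. The projection of $N_\mp^\perp$ to $X_\pm$ is $A_\mp^\perp$, so $A_\pm$ is a reducing pair for $S$. Hence $A_\pm=0$, and $N_\mp^\perp$ projects onto $X_\pm$. The same holds for $S'$. In particular, $N_\pm$ is the graph of an isomorphism between subgroups $U_\pm\subset X_\pm$ and $U'_\pm\subset X'_\pm$.

Let $B_\pm=U_\mp^\perp\subset X_\pm$, and note that $B_\pm\oplus0\subset N_\mp^\perp$. For $(u,u')\in N_\pm$ and $(x,x')\in N_\mp^\perp$ we have
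\[
f_\pm(x+u)-f_\pm(x)=f'_\pm(x')-f'_\pm(x'+u').
\]
We may add an element of $B_\pm$ to $x$ without changing $x'$. Therefore
\begin{equation}\label{E:difference}
f_\pm(x+v+u)-f_\pm(x+v)=f_\pm(x+u)-f_\pm(x)
\end{equation}
for all $x\in X_\pm$, $u\in U_\pm$ and $v\in B_\pm$.

If $u\in U_\pm\cap B_\pm$, then \eqref{E:difference} says that $j\mapsto f_\pm(x+ju)$ is an arithmetic progression. It is periodic, so it is constant. Thus $u$ is a period of $f_\pm$, and $u=0$. This shows that $b$ is perfect on $U_+\times U_-$, so $X_\pm=U_\pm\oplus B_\pm$ is an orthogonal decomposition. Setting $x=0$ in \eqref{E:difference} gives $f_\pm(u+v)=f_\pm(u)+f_\pm(v)$. So the groups $U_\pm$ form a nonzero summand $T$ of $S$, and likewise the $U'_\pm$ form a summand $T'$ of $S'$. The pairing and functions of $S\oplus S'$ vanish on $N_\pm$, which says that $T'\cong-T$.
\end{proof}

\begin{lemma}\label{L:unique}
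A reduced pairing is the direct sum of its indecomposable summands, and this is its only decomposition into indecomposables.
\end{lemma}
\begin{proof}
Using $b$, regard $X_\mp$ as the character group of $X_\pm$. Let $\Sigma_\mp\subset X_\mp$ be the support of the Fourier transform of $f_\pm$. Its annihilator is the group of periods of $f_\pm$, so $\Sigma_\mp$ generates $X_\mp$.

An orthogonal decomposition $X_\pm=U_\pm\oplus B_\pm$ is given by a pair of idempotents $p_\pm$ that are adjoint under $b$. The function $f_\pm$ is the sum of a function on $U_\pm$ and a function on $B_\pm$ exactly when $\Sigma_\mp\subset U_\mp\cup B_\mp$. So the summands of $S$ correspond to adjoint idempotents that send each $y\in\Sigma_\pm$ to either $y$ or $0$. Any two such idempotents commute, since $\Sigma_\pm$ generates. Their products and complements have the same property. They thus form a finite Boolean algebra, whose atoms are the indecomposable summands.
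\end{proof}

\begin{proposition}\label{P:witt}
The group $\W$ is a direct sum of cyclic groups $\langle T\rangle$, one for each unordered pair $\{T,-T\}$ of isomorphism classes of nonzero, reduced, indecomposable pairings. The order of $T$ is $2$ if $T\cong-T$, and is infinite otherwise.
\end{proposition}
\begin{proof}
These classes generate $\W$ by Lemma~\ref{L:reduced}. Consider a sum $T_1\oplus\dots\oplus T_r$ of them, with $r\geq1$ and $T_j\not\cong-T_l$ for $j\neq l$. It is reduced, by Lemmas~\ref{L:cancel} and~\ref{L:unique} and induction on $r$. By Lemma~\ref{L:reduced} it is nonzero in $\W$, so there are no further relations.
\end{proof}

Let $c_T$ be the coordinate of $T$, with values in $\Z$ or $\Z/2$. Suppose that $X_+$ is a $q$-group generated by $r$ elements. A subquotient of $X_+$ splits into at most $r$ nonzero summands, so
\begin{equation}\label{E:bound}
\sum_{\{T,-T\}}|c_T(S)|\leq r,
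\end{equation}
where a nonzero element of $\Z/2$ counts as $1$.

\subsection{Passing to the limit}
Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. Say that a property holds \emph{usually} if the set of indices $i$ for which it holds belongs to $\mathcal U$.

\begin{proposition}\label{P:limit}
Fix a sequence of levels. Let $T_i$ be weighted pairings that are usually nonzero, reduced and indecomposable. Put $G=\Z/2$ if usually $T_i\cong-T_i$, and $G=\Z$ otherwise. Then
\[
c(Y)=\lim_{\mathcal U}c_{T_i}(S_i(Y))
\]
defines a homomorphism $\Otop\to G$.
\end{proposition}
\begin{proof}
If $A(Y)$ has $r$ generators over $\Lambda$, then by \eqref{E:hom} the finite group $X_+(Y)$ embeds in $(\Q_q/\Z_q)^r$. So it has at most $r$ generators. By \eqref{E:bound} the sequence takes finitely many values, and the limit exists. Apply Proposition~\ref{P:invariance} to an $\Ht$-cobordism to see that $c$ is well defined. Apply it to the cobordism defining the sum to see that $c$ is additive.
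\end{proof}

Our sequences will come from an irreducible polynomial $p\in\Z[t]$ with $p(0)\neq0$, none of whose roots is a root of unity. Choose increasing primes $q_i$ and roots of $p$ in $\F_{q_i}-\{0,1\}$, and let $\zeta_i$ be their lifts. The resultant of $p$ and $t^n-1$ is nonzero for every $n$, so $n_i\to\infty$. We say that this sequence of levels \emph{belongs to} $p$.

The Alexander polynomial $\Delta_Y$ is symmetric and annihilates $A(Y)$. If $p$ does not divide it, then $\Delta_Y(\zeta_i^{\pm1})$ is a unit for almost all $i$. So \eqref{E:hom} gives
\begin{equation}\label{E:coprime}
S_i(Y)=0\ \text{ for almost all $i$, \ if }p\nmid\Delta_Y.
\end{equation}

\section{Examples and comparison with knot concordance}
All of our examples use one construction. Let $\eta$ be an unknotted curve in the complement of a knot $K$. Replacing a neighborhood of $\eta$ by the exterior of a knot $J$ gives the satellite $K(\eta,J)$, in which the strands through $\eta$ are tied into $J$. Glue $M_K\times I$ to $M_J\times I$ by identifying that neighborhood with the surgery solid torus of $M_J$. This gives the standard cobordism $Z$ (see for instance~\cite{CHL}) with
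\begin{equation}\label{E:Z}
\partial Z=M_K\sqcup M_J\sqcup-M_{K(\eta,J)}.
\end{equation}
The class $\gamma$ extends over $Z$, and takes the value $\gamma(\eta)$ on a meridian of $J$.

Write $S(K)$ for $S(M_K)$. At a given level, put
\[
F_J(s)=\sum_{j\in\Z/n}\sigma_J(\zeta^js)\qquad\text{for }s\in\Q_q/\Z_q.
\]
If $\gamma(\eta)=0$, then $x\in X_\pm$ can be evaluated on a lift of $\eta$ using \eqref{E:hom}. The number $F_J(x(\eta))$ does not depend on the lift. We need the following form of Litherland's satellite formula~\cite{Lit}.

\begin{lemma}\label{L:infection}
If $\gamma(\eta)=0$, then $S(K(\eta,J))$ is obtained from $S(K)$ by adding $F_J(x(\eta))$ to $f_\pm(x)$.
\end{lemma}
\begin{proof}
Collapsing the exterior of $J$ to a solid torus gives a degree one map $M_{K(\eta,J)}\to M_K$. It is an isomorphism on homology over $\Lambda$, so it identifies the groups $X_\pm$ and the pairings $b$. The representation $\alpha_x$ extends over $Z$. By \eqref{E:rep}, its restriction to $M_J$ is the sum of the characters sending a meridian to $\exp(2\pi i\zeta^jx(\eta))$.

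For each such character, $H_1$ of the solid torus injects into $H_1(M_J)$. The Mayer--Vietoris sequence then shows that $H_2(Z)$ comes from the boundary, both with and without twisting. So both signatures of $Z$ vanish, and the lemma follows from \eqref{E:aps}.
\end{proof}

\subsection{Knots of genus one}\label{S:genusone}
Let $K$ have a genus one Seifert surface $\Sigma$ and Alexander polynomial
\[
\Delta_k=\bigl((k+1)t-k\bigr)\bigl(kt-(k+1)\bigr),\qquad k\geq1.
\]
Then $K$ is algebraically slice. Up to isotopy and orientation, $\Sigma$ carries exactly two nonseparating simple closed curves $J_1$ and $J_2$ with self-linking zero. Use a sequence of levels belonging to $(k+1)t-k$.

\begin{lemma}\label{L:genusone}
For almost all levels, the groups $X_\pm(M_K)$ are isomorphic to nonzero finite subgroups of $\Q_q/\Z_q$. The isomorphisms can be chosen so that $f_+$ and $f_-$ become $F_{J_1}$ and $F_{J_2}$, in some order.
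\end{lemma}
\begin{proof}
Write $\Sigma$ as a disk with two bands, the first having core $J_1$. For a suitable orientation of the second core, the Seifert matrix is $A=\left(\begin{smallmatrix}0&r\\r'&m\end{smallmatrix}\right)$ with $\{r,r'\}=\{k,k+1\}$. A character of $H_1(S^3-\Sigma)$ is given by linking with a class $v=(v_1,v_2)\in H_1(\Sigma;\Q_q/\Z_q)$. By \eqref{E:hom} and the usual presentation of the Alexander module, the two groups $X_\pm$ are the solution sets of
\[
(uA-A^T)v=\begin{pmatrix}0&ur-r'\\ur'-r&(u-1)m\end{pmatrix}v=0,\qquad u=\zeta^{\pm1}.
\]
For large $q$, one off-diagonal entry is a unit and the other is a nonzero multiple of $q$. The roles are exchanged when $u$ is inverted. So one of the groups, say $X$, is a nonzero finite group of multiples of $[J_1]$. On the other group, $X'$, the coordinate $v_2$ is injective.

Let $\eta$ encircle the first band. Then $x(\eta)=v_1$, which is injective on $X$. Tie the concordance inverse $-J_1$ into that band to get a knot $K'$. The new core $J_1\#-J_1$ is slice and has self-linking zero. Surgery on the Seifert surface along a slice disk for this core gives a slice disk for $K'$, in whose exterior a pushoff of the core is null-homotopic. A class that extends over this exterior therefore has $v_2=0$. So no nonzero element of $X'$ extends, and by Proposition~\ref{P:invariance} all of $X$ does. The function of $K'$ thus vanishes on $X$. By Lemma~\ref{L:infection}, the function of $K$ on $X$ is $F_{J_1}(x(\eta))$.

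The same argument applies to $J_2$. The classes $[J_1]$ and $[J_2]$ are independent modulo large $q$, so the group consisting of multiples of $[J_2]$ is $X'$.
\end{proof}

\begin{thm}\label{T:genusone}
Suppose that $\int_0^1\sigma_{J_1}$ and $\int_0^1\sigma_{J_2}$ are both nonzero. Then there is a homomorphism $c\colon\Otop\to\Z$ with $c(M_K)=1$, such that $c(Y)=0$ whenever $(k+1)t-k$ does not divide $\Delta_Y$.
\end{thm}
\begin{proof}
The mean of $F_J$ over a subgroup of order $N$ is $n$ times the Riemann sum $\frac1N\sum_{j=1}^N\sigma_J(j/N)$. A nonzero subgroup has $N\geq q$. So for almost all levels, $f_\pm$ has nonzero mean on every nonzero subgroup of $X_\pm$.

The functions vanish on any reducing pair, so $S(K)$ is reduced. It is indecomposable because $X_+$ is a cyclic $q$-group. It is not isomorphic to $-S(K)$, because $f_+$ has nonzero mean. Now apply Proposition~\ref{P:limit} with $T_i=S_i(K)$, and use \eqref{E:coprime}.
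\end{proof}

The $k(k+1)$-twisted double $D_k$ of the unknot has Seifert matrix $\left(\begin{smallmatrix}-1&1\\0&k(k+1)\end{smallmatrix}\right)$ and Alexander polynomial $\Delta_k$. The curve in the class $(a,1)$ on its standard Seifert surface is the $(a,1-a)$ torus knot, up to mirror image; compare~\cite{Gil}. The classes with self-linking zero are $(k+1,1)$ and $(-k,1)$. So both curves are $(k,k+1)$ torus knots or their mirror images. For $k\geq2$ the signature function of this torus knot has constant sign and is nonzero on an interval~\cite{LitT}. Hence Theorem~\ref{T:genusone} applies to $D_k$.

\subsection{Amphichiral knots}
The figure eight knot $E$ is invariant under the involution $\iota(x)=-x$ of $\R^3\cup\infty$, and passes through its two fixed points. Near a fixed point, $\iota$ rotates a meridian by half a turn. So $\iota$ has a lift to the infinite cyclic cover that commutes with $t$ and has square $t$. The Alexander module is the domain $\Lambda/(t^2-3t+1)$, in which $(t-1)^2=t$. The lift therefore acts as $\pm(t-1)$.

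Choose a curve $\eta$ representing the generator $1$ of this module, such that $\eta\cup\iota\eta$ is a trivial link. To find one, start with a small circle and its image. Push fingers across $E$ in symmetric pairs, along arcs in general position. These moves are isotopies of the link in $S^3$, and they can produce any conjugacy class in the knot group.

For $m\geq0$, let $E_m$ be the result of tying the connected sum of $m$ copies of a trefoil $J$ along $\eta$, and its image under $\iota$ along $\iota\eta$. The symmetry persists, so $E_m$ is negative amphichiral and $E_m\#E_m$ is slice. It has the same algebraic concordance class as $E$.

To choose the levels, let $\varphi=(1+\sqrt5)/2$. The field $\Q(\sqrt\varphi)$ has both real and non-real embeddings, so it is not contained in the abelian field $\Q(e^{2\pi i/8},\sqrt5)$. By Chebotarev's theorem, there are infinitely many primes $q\equiv1\pmod 8$ for which $x^2-x-1$ has a root $\varphi_0\in\F_q$ that is not a square. Let $\zeta$ be the lift of $\varphi_0^2$. This gives a sequence of levels belonging to $t^2-3t+1$. Writing $\theta$ for the Legendre symbol modulo $q$, we have
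\begin{equation}\label{E:legendre}
\theta(-1)=\theta(2)=\theta(\zeta)=1\quad\text{and}\quad\theta(\zeta^{\pm1}-1)=-1,
\end{equation}
since $\zeta-1\equiv\varphi_0$ and $\zeta^{-1}-1\equiv-\varphi_0^{-1}$.

\begin{lemma}\label{L:sum}
For these primes, $d=\sum_{r\in\F_q}\theta(r)\,\sigma_J(r/q)$ is nonzero.
\end{lemma}
\begin{proof}
Away from its jumps, $\sigma_J=\pm2(1-g)$, where $g$ is the indicator function of $|s|<1/6$. There
\[
g(s)=\frac13+\frac2\pi\sum_{j\geq1}\frac{\sin(\pi j/3)}{j}\cos(2\pi js).
\]
Gauss's formula gives $\sum_r\theta(r)\cos(2\pi jr/q)=\theta(j)\sqrt q$. If $\chi$ is the nontrivial character modulo $3$, then $\sin(\pi j/3)=\frac{\sqrt3}2(-1)^{j+1}\chi(j)$. Hence
\[
\sum_r\theta(r)g(r/q)=\frac{\sqrt{3q}}\pi\,\bigl(1+\theta(2)\bigr)L(1,\theta\chi).
\]
This is nonzero by \eqref{E:legendre} and Dirichlet's nonvanishing theorem.
\end{proof}

\begin{proposition}\label{P:torsion}
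There are an infinite set $I$ of nonnegative integers and homomorphisms $c'_m\colon\Otop\to\Z/2$, for $m\in I$, with the following properties.
\begin{enumerate}
\item For $m,l\in I$, the value $c'_m(M_{E_l})$ is $1$ if $m=l$ and $0$ otherwise.
\item For each $Y$, only finitely many $c'_m(Y)$ are nonzero. They all vanish if $t^2-3t+1$ does not divide $\Delta_Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Evaluation on $\eta$ identifies each of $X_\pm(M_E)$ with a nonzero finite subgroup of $\Q_q/\Z_q$. Evaluation on $\iota\eta$ is then multiplication by $\zeta^{\pm1}-1$, up to sign. By Lemma~\ref{L:infection}, the functions of $E_m$ are
\[
f^m_\pm(s)=f^0_\pm(s)+m\Bigl(F_J(s)-F_J\bigl((\zeta^{\pm1}-1)s\bigr)\Bigr).
\]
Put $a_\pm(m)=\sum_{r\in\F_q}\theta(r)f^m_\pm(r/q)$. From \eqref{E:legendre} we get
\[
a_\pm(m)=a_\pm(0)+2mnd,
\]
and $d\neq0$ by Lemma~\ref{L:sum}.

Fix a level. For all but at most two values of $m$, both $a_\pm(m)$ are nonzero. Then neither function vanishes on the subgroup of order $q$, so $S(E_m)$ is reduced. It is indecomposable because its groups are cyclic. Moreover, $|a_+(m)|$ is an isomorphism invariant of $S(E_m)$, since an automorphism of the subgroup of order $q$ changes $a_+(m)$ only by a sign. So at most two values of $m$ give any one isomorphism class.

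An intersection of finitely many members of $\mathcal U$ is nonempty. Hence, with at most two exceptional values of $m$, the pairing $S_i(E_m)$ is usually reduced. For the same reason, the equivalence relation `usually $S_i(E_m)\cong S_i(E_l)$' has classes of size at most two. Let $I$ be an infinite set of pairwise inequivalent, nonexceptional values. The symmetry $\iota$ gives $S_i(E_m)\cong-S_i(E_m)$. So Proposition~\ref{P:limit}, with $T_i=S_i(E_m)$, provides $c'_m$ satisfying (1). Statement (2) follows from \eqref{E:bound} and \eqref{E:coprime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $k\geq2$, let $c_k$ be the homomorphism that Theorem~\ref{T:genusone} associates to $D_k$. Fix $m_0\in I$. For a given $Y$, only finitely many of the values $c_k(Y)$ and $c'_m(Y)$ are nonzero. So together they define a homomorphism
\[
\Otop\to\bigoplus_{k\geq2}\Z\ \oplus\bigoplus_{m\in I-\{m_0\}}\Z/2.
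\]
It takes the classes $\omega(D_k)$ and $\omega(E_m\#E_{m_0})$ to the standard generators. The classes of the second kind have order at most two, so sending the generators back to these classes defines a splitting. The knots $D_k$ are algebraically slice. So are the knots $E_m\#E_{m_0}$, which have the algebraic concordance class of $E\#E$. Hence the summand lies in the kernel of $\psi$.
\end{proof}

\subsection{Cables}
When $\gamma(\eta)\neq0$, the cobordism \eqref{E:Z} is itself acyclic. This produces relations in $\Omega$ that fail in the concordance group.

\begin{proposition}\label{P:satellite}
Let $P$ and $Q$ be patterns with the same nonzero winding number, and let $U$ be the unknot. Then for every knot $J$,
\[
\omega(P(J))-\omega(P(U))=\omega(Q(J))-\omega(Q(U)).
\]
This holds both in $\Omega$ and in $\Otop$.
\end{proposition}
\begin{proof}
Let $w$ be the winding number. Let $Z_P$ be the cobordism \eqref{E:Z} for $K=P(U)$, with $\eta$ the axis of the pattern. On $M_J$ and on the gluing solid torus, $\gamma$ is $w$ times a generator. The corresponding covers consist of $|w|$ copies of the usual infinite cyclic covers. So all the pieces are acyclic, and so is $Z_P$. The union of $Z_P$ and $-Z_Q$ along $M_J$ is smooth, connected and acyclic. Its boundary is
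\[
M_{P(U)}\sqcup-M_{P(J)}\sqcup-M_{Q(U)}\sqcup M_{Q(J)},
\]
and the relation follows from Section~\ref{S:notation}.
\end{proof}

Write $T_{2,r}$ for a torus knot and $T_{2,3;2,r}$ for the $(2,r)$ cable of the trefoil. The following result is proved with Casson--Gordon invariants of double branched covers, and so it applies to locally flat concordance.

\begin{theo}[Hedden--Kirk--Livingston~\cite{HKL}]
There is an infinite sequence of odd integers $r_1,r_2,\dots$ such that the knots $T_{2,r_j}$ and $T_{2,3;2,r_j}$, for $j\geq1$, are linearly independent in $\Ctop$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{T:kernel}]
By this theorem, the classes
\[
T_{2,3;2,r_j}-T_{2,r_j}-T_{2,3;2,r_1}+T_{2,r_1},\qquad j\geq2,
\]
are linearly independent in $\Ctop$. The cabling patterns all have winding number $2$, so Proposition~\ref{P:satellite} shows that each class lies in the kernel of $\omega$.
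\end{proof}

\end{document}
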